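\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\ord}{ord}

\title{On the Krieger type of Poisson boundaries of compactly supported random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
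We study Poisson boundaries of locally compact measured groups whose measure has a continuous density with compact support. We show that every Krieger type \(\III_{\lambda}\), \(0\leq\lambda\leq1\), occurs in this class. In particular, a Poisson boundary can be of type \(\III_{0}\) although Harnack's inequality holds and its Radon--Nikodym cocycle is continuous on a compact model.

The group is a semidirect product of the real line with a finitely generated solvable group, which is an infinite diagonal product of wreath products of affine groups over function fields. The main part of the work determines the harmonic measure of a finitely supported random walk on this discrete group, closely enough to compute its Radon--Nikodym cocycle exactly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Let \((G,\theta)\) be a measured group: \(G\) is a locally compact second countable group, and \(\theta\) is an absolutely continuous probability measure whose support generates \(G\) as a closed semigroup. A nontrivial Poisson boundary of \((G,\theta)\) is an ergodic \(G\)-space of type \(\III\), so it has a Krieger type \(\III_{\lambda}\) with \(0\leq\lambda\leq1\).

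The classical examples have \(\lambda>0\). Izumi--Neshveyev--Okayasu \cite{INO} excluded type \(\III_{0}\) for finitely supported walks on hyperbolic groups, and Bowen \cite{Bowen} did the same for quasiconformal measures on their boundaries. The type matters because of the ergodic theorems of Bowen--Nevo \cite{BN}, and because it is a basic invariant of the associated injective factor. Avraham-Re'em--Bj\"{o}rklund \cite[\S5]{AB} produced stationary actions of type \(\III_{0}\) as skew products. These are not boundaries, and they asked which types occur for Poisson boundaries, in particular whether type \(\III_{0}\) does.

\smallskip

We answer this question for random walks with bounded steps. When \(\theta\) has a bounded density with compact support, Harnack's inequality holds, and every stationary action has a compact model with a continuous Radon--Nikodym cocycle \cite[Thm.~1.3, Cor.~1.5]{AB}. Type \(\III_{0}\) pulls in the opposite direction, as it requires the cocycle to be cohomologous to cocycles whose nonzero values are arbitrarily large. Our main result is that the two are compatible.

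\begin{thm}\label{mthm:III0}
There exists a measured group \((G,\theta)\), where \(\theta\) has a continuous density with compact support, whose Poisson boundary is of type \(\III_{0}\). The group has the form \(G=\R\rtimes\Gamma\), with \(\Gamma\) finitely generated and solvable.
\end{thm}

The positive values of \(\lambda\) are easy to realize, so the type problem has a complete answer in this class.

\begin{cor}\label{cor:all}
For every \(0\leq\lambda\leq1\) there is a measured group with a continuous compactly supported density whose Poisson boundary is of type \(\III_{\lambda}\).
\end{cor}

Nearly all of the work concerns a finitely supported walk on the discrete group \(\Gamma\). We write \(\alpha\) for the additive Radon--Nikodym cocycle and \(\Z_{2}\) for the \(2\)-adic integers.

\begin{thm}\label{mthm:discrete}
There exist a finitely generated solvable measured group \((\Gamma,\mu)\), with \(\mu\) finitely supported and \(\mu(e)>0\), a homomorphism \(\beta:\Gamma\to\R\) with \(\sum_{g}\beta(g)\mu(g)>0\), and a number \(L>0\), such that the Poisson boundary \((Y,\nu)\) has the following property. For a suitable measure equivalent to \(\nu\) and a Borel map \(\Theta:Y\to\Z_{2}\),
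\[\tfrac{1}{L}\big(\alpha_{g}(y)+\beta(g)\big)=\Theta(y)-\Theta(g.y)\in\Z\quad\text{for every }g\in\Gamma\text{ and a.e. }y\in Y.\]
\end{thm}

The real line in Theorem~\ref{mthm:III0} serves only to add \(\beta\) to the cocycle. We do not know how to do this within a discrete group, so the case of finitely supported measures on countable groups remains open; see Problem~\ref{prob:discrete}.

\smallskip

The group \(\Gamma\) is a diagonal product of blocks. The boundary of the \(k^{\mathrm{th}}\) block is a vector space over \(\mathbb{F}_{p_{k}}(\!(t)\!)\), on which \(\Gamma\) scales the Haar measure by \(p_{k}^{-\chi_{k}}\), where \(\chi_{k}:\Gamma\to\Z\) is a homomorphism. The \(\chi_{k}\) have large coefficients and very small positive drifts, which leaves us free to prescribe them modulo \(2\). Two things must then be proved about each block. First, its harmonic measure is absolutely continuous. This is delicate because the entropy equals the contraction rate, and because a single letter can cross many digits while carrying a bounded amount of randomness. We prove it by a multi-scale argument with valuations. Second, as the drift tends to zero, the harmonic measure becomes independent of the earlier blocks and has, up to a small error in total variation, an explicit density whose values lie in a geometric progression. These progressions can be made compatible for all \(k\) at once.

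Several ingredients come from earlier work. Boundaries of affine groups over local fields were described by \'{E}lie \cite{Elie} and Cartwright--Kaimanovich--Woess \cite{CKW}. Adjoining the multiplier \(1-t\) to the lamplighter group is Baumslag's construction \cite{Baumslag}. Placing generators at distant sites of a wreath product goes back to Neumann--Neumann \cite{NN}, and its use in diagonal products follows Bartholdi--Erschler \cite{BE} and Brieussel--Zheng \cite{BZ}. The treatment of sparse errors scale by scale is in the spirit of G\'{a}cs \cite{Gacs}.

\subsubsection{Organization}

Section~\ref{sct:fund} collects the general tools. The blocks are defined in Section~\ref{sct:blocks}. Section~\ref{sct:ac} establishes absolute continuity, and Section~\ref{sct:small} finds the harmonic measure of a block with small drift. In Section~\ref{sct:final} we choose the blocks and prove the main results.

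\section{Fundamentals}\label{sct:fund}

\subsection{The Krieger flow}

For a \(G\)-space \(X\) with a quasi-invariant \(\sigma\)-finite measure \(m\), put \(\alpha_{g}=-\log(dg^{-1}m/dm)\). The {\bf Krieger flow} is the translation action of \(\R\) on the ergodic components of the Maharam extension \(g.(x,\tau)=(g.x,\tau+\alpha_{g}(x))\). It depends only on the class of \(m\). An ergodic action of type \(\III\) has type \(\III_{1}\) if this flow is trivial, type \(\III_{\lambda}\) if it has period \(-\log\lambda\), and type \(\III_{0}\) otherwise.

\begin{fct}\label{fct:III0}
Let \(X\) be a nontrivial Poisson boundary. Suppose that for some measure in its class, some \(L>0\) and some Borel map \(\Theta:X\to\Z_{2}\), one has \(\alpha_{g}(x)/L=\Theta(x)-\Theta(g.x)\in\Z\) a.e. for every \(g\). Then \(X\) is of type \(\III_{0}\).
\end{fct}

\begin{proof}
The action is ergodic and not probability preserving, so it is of type \(\III\) by \cite[Thm.~1.2]{AB}. For every \(j\), the function \((x,\tau)\mapsto\exp\big(2\pi i(\tau/L+\Theta(x))/2^{j}\big)\) is invariant in the Maharam extension. Hence \(2\pi/(2^{j}L)\) is an eigenvalue of the Krieger flow. The eigenvalues of a trivial or periodic flow form a discrete set.
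\end{proof}

\subsection{Random walks}

Let \(\mu\) be a finitely supported measure generating a countable group as a semigroup, and let \(X_{n}=g_{0}\dotsm g_{n-1}\) be the random walk. A {\bf boundary} is a factor of the Poisson boundary. Its {\bf Furstenberg entropy} is \(\sum_{g}\mu(g)\int\alpha_{g}d\nu\), where \(\nu\) is the harmonic measure and \(\alpha\) is its cocycle. The {\bf asymptotic entropy} is \(h=\lim_{n}H(X_{n})/n=\inf_{n}H(X_{n})/n\). We use the following results of Derriennic and Kaimanovich--Vershik \cite{Der,KV}.

\begin{fct}\label{fct:KV}
Furstenberg entropy does not increase under factors. It is at most \(h\) for every boundary, with equality exactly for the Poisson boundary. If \(\mu(e)>0\), the tail \(\sigma\)-algebra of \((X_{n})\) is generated, modulo null sets, by the limit point in the Poisson boundary.
\end{fct}

\begin{lem}\label{lem:real}
Let \((\Gamma,\mu)\) be a countable measured group with \(\mu\) finitely supported and \(\mu(e)>0\), and let \((Y,\nu)\) be its Poisson boundary. Let \(\beta:\Gamma\to\R\) be a homomorphism with positive \(\mu\)-mean, and form \(G=\R\rtimes\Gamma\), where \(g\) acts on \(\R\) by \(e^{-\beta(g)}\). Let \(\theta\) be the law of \((U,g)\), where \(U\) has density \((1-|x|)^{+}\) and \(g\sim\mu\) is independent of \(U\). Then \((G,\theta)\) is a measured group, and its Poisson boundary is \(\R\times Y\) with the class of \(\mathrm{Leb}\otimes\nu\).
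\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
The support of \(\theta\) is \([-1,1]\times\mathrm{supp}\,\mu\), which generates \(G\) as a semigroup. The \(\theta\)-walk is \((x_{n},X_{n})\), where \(x_{n}=\sum_{i<n}e^{-\beta(X_{i})}U_{i}\) converges to some \(x\). Let \(y\) be the limit point of \(X_{n}\). Because of the summand \(U_{0}\), the joint law of \(x\) and \(\omega=(X_{i},U_{i})_{i\geq1}\) is absolutely continuous with respect to \(\mathrm{Leb}\otimes\mathrm{Law}(\omega)\). Thus the law of \((x,y)\) is absolutely continuous with respect to \(\mathrm{Leb}\otimes\nu\). Being quasi-invariant under \(\R\), it is equivalent to it.

For a bounded harmonic function \(u\), we have \(\lim_{n}u(x_{n},X_{n})=\Phi(x,\omega)\) almost surely, where
\[\Phi(x,\omega):=\limsup\nolimits_{n}u\big(x-\textstyle\sum_{i\geq n}e^{-\beta(X_{i})}U_{i},\,X_{n}\big).\]
For each fixed \(x\) this is a tail function of \(\omega\). The \(U_{i}\) are i.i.d.\ and independent of \((X_{i})\), so by Fact~\ref{fct:KV} it is almost surely a function of \(y\). By Fubini's theorem, \(\Phi\) is a function of \((x,y)\) almost everywhere for the product measure, and hence for the joint law.
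\end{proof}

Distances between measures are always in total variation. We shall use two classical facts about a walk \((S_{n})\) on \(\Z\) with \(S_{0}=0\), whose steps have a fixed finite support containing \(0\) and generating \(\Z\), and have probabilities bounded below. First, the laws of \(S_{n}\) and \(S_{n}+z\) are at distance \(O(|z|/\sqrt{n})\). Second, if the mean \(\epsilon\) of a step decreases to \(0\) and its second moment is \(\sigma^{2}\), then \(-2\epsilon\sigma^{-2}\min_{n}S_{n}\) converges in law to a standard exponential variable \cite{Kingman}.

\subsection{Rational functions}

Let \(\fp\) range over the places of \(K=\Fp(t)\). We write \(\ord\) for the order at \(t=0\), \(\ord_{\xi}\) for the order at the zero of \(1-\xi t\), where \(\xi\in\Fp^{\times}\), and \(\cO=\Fp[\![t]\!]\). The degree of a rational function is its number of zeros on the projective line. Suppose integers \(n_{\fp}\) are given, finitely many of them nonzero and all of these at places of degree one, and let \(n=\sum_{\fp}n_{\fp}\). The space \(\{f:\ord_{\fp}f\geq-n_{\fp}\text{ for all }\fp\}\) has dimension \(\max\{n+1,0\}\), and its nonzero elements satisfy \(\ord_{\xi}f\leq-n_{\xi}+n\). On a subspace of dimension \(n\), each \(\ord_{\xi}\) takes at most \(n\) finite values.

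\section{The building blocks}\label{sct:blocks}

\subsection{Blocks and lamps}

Let \(\mathbf{F}\) be the free group on the ten letters \(\mathsf{m},\mathsf{a},\mathsf{b},\mathsf{f},\mathsf{c},\mathsf{u},\mathsf{v},\mathsf{r}_{1},\mathsf{r}_{2},\mathsf{r}_{3}\). For \(0<s<1\), let \(\mu_{s}\) give mass \(1/21\) to the identity, to each letter and to each inverse letter, except that
\[\mu_{s}(\mathsf{a}^{\pm1})=\tfrac{1}{21}\big(1\pm\tfrac{1}{2}\big),\qquad\mu_{s}(\mathsf{b}^{\pm1})=\tfrac{1}{21}\big(1\pm\tfrac{s}{2}\big).\]
A {\bf flux} is a homomorphism \(\chi:\mathbf{F}\to\Z\) that vanishes on the letters other than \(\mathsf{a},\mathsf{b}\), with \(\chi(\mathsf{a}),\chi(\mathsf{b})\) coprime. Its {\bf drift} is \(\bar{\chi}(s)=(\chi(\mathsf{a})+s\chi(\mathsf{b}))/21\). Put \(M=\max\{|\chi(\mathsf{a})|,|\chi(\mathsf{b})|\}\).

A {\bf block} is a triple \((\chi,N,p)\) consisting of a flux and two primes with \(N^{10}<p<2N^{10}\). Fix a generator \(\zeta\) of \(\Fp^{\times}\), and put
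\[w=\lfloor N^{0.8}\rfloor,\qquad d=\lfloor N^{0.1}\rfloor,\qquad E(t)=1+t+\dotsb+t^{w-1}.\]
Let \(H\) be the solvable group of the following maps of \(\Fp(\!(t)\!)\):
\[y(t)\mapsto A(t)\,y(\rho t)+B(t),\qquad A\in K^{\times},\ B\in K,\ \rho\in\Fp^{\times}.\]
Define a homomorphism \(\mathbf{F}\to H\wr\Z/N\) by sending \(\mathsf{m}\) to the generator of \(\Z/N\), and every other letter to a configuration supported at one site, as follows.
\[\begin{array}{llll}
\text{\bf level site }0: & \mathsf{a}:y\mapsto t^{\chi(\mathsf{a})}y, & \mathsf{b}:y\mapsto t^{\chi(\mathsf{b})}y, & \mathsf{f}:y\mapsto(1-t)y;\\[2pt]
\text{\bf source }\lfloor N/2\rfloor: & \mathsf{c}:y\mapsto2y, & \mathsf{u}:y\mapsto y+E, & \mathsf{v}:y\mapsto y+t^{-N^{7}};\\[2pt]
\text{\bf rotation site }\lfloor N/2\rfloor+d: & \multicolumn{3}{l}{\mathsf{r}_{j}:y(t)\mapsto y(\zeta^{N^{2j-2}}t),\quad j=1,2,3.}
\end{array}\]
The wreath product acts on \(\Fp(\!(t)\!)^{\Z/N}\), and \(g\in\mathbf{F}\) scales the Haar measure by \(p^{-\chi(g)}\).

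Along the \(\mu_{s}\)-walk, we say that the lamp \(r\in\Z/N\) is at the site \(r-z\), where \(z\) is the current exponent sum of \(\mathsf{m}\). Each letter other than \(\mathsf{m}^{\pm1}\) is {\bf applied} to the one lamp that is at its site, and multiplies the value \((A,B,\rho)\) of that lamp on the right. Thus \(\mathsf{f}\) multiplies \(A\) by \(1-\rho t\), while \(\mathsf{u}\) adds \(A(t)E(\rho t)\) to \(B\). We call \(\ord A\) the {\bf level} of the lamp. If \(\bar{\chi}(s)>0\), all levels tend to \(+\infty\), so the translation part of the lamp \(r\) converges to some \(y_{r}\in\Fp(\!(t)\!)\). The law of \(y=(y_{r})_{r}\) makes \(\Fp(\!(t)\!)^{\Z/N}\) a boundary.

\smallskip

We shall choose a sequence of blocks \((\chi_{k},N_{k},p_{k})\), with \(N_{k}>p_{k-1}\), all driven by the same walk. When discussing the \(k^{\mathrm{th}}\) block we drop the index and put \(P=p_{1}\dotsm p_{k-1}\). {\em The constants \(c,C>0\) may depend on \(\chi\) and \(P\), but not on \(N\) or \(s\). We always assume that \(N\) is sufficiently large in terms of \(\chi\) and \(P\), and that \(0<\bar{\chi}(s)\leq1/N\).}

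Fix a lamp. Its {\bf steps} \(i=1,2,\dotsc\) are the successive letters from \(\{\mathsf{a}^{\pm1},\mathsf{b}^{\pm1},\mathsf{f}^{\pm1}\}\) that are applied to it. Its \(i^{\mathrm{th}}\) {\bf excursion} is the part of the walk between the steps \(i\) and \(i+1\), in which we do not record the values of the steps of other lamps. The steps are i.i.d., the excursions are i.i.d., and the two sequences are independent. Let \(A_{i}\) be the value of \(A\) after step \(i\). During an excursion, \(A\) changes only by powers of \(2\). Put
\[S_{i}=\ord A_{i},\qquad Z_{\xi}(i)=-\ord_{\xi}A_{i},\qquad J=\min\{0,S_{1},S_{2},\dotsc\}.\]
A step \(\mathsf{f}^{\pm1}\) changes \(Z_{\xi}\) by \(\mp1\) when \(\xi\) is the current value of \(\rho\), and we then call it an {\bf \(\mathsf{f}\)-step at \(\xi\)}. No other step changes \(Z_{\xi}\).

\subsection{Uniform noise}

A {\bf run} is a maximal string of consecutive letters \(\mathsf{u}^{\pm1}\) that equals \(\mathsf{u}^{P}\) or \(\mathsf{u}^{-P}\). Runs are trivial in the earlier blocks. Given everything else, their signs are independent and fair.

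Cut each excursion at the moments when the lamp is at the rotation site. The pieces in which the lamp visits the source are its {\bf phases}, and \(\rho\) is constant in each phase. Let \(m=\lceil\log_{2}p\rceil\). If in a phase there are runs applied to the lamp at \(m\) consecutive values of the exponent of \(2\), select \(m\) such runs by a rule that ignores the signs. Their signs are the binary digits of a uniform integer \(0\leq\Xi<2^{m}\), and together they add to \(B\) the element
\[2^{z}P\,(2\Xi-2^{m}+1)\,A_{i}(t)E(\rho t)\]
for some integer \(z\). The phase is {\bf successful} if the selection is possible and \(\Xi<p\). An excursion, and also its index \(i\), is {\bf full} if it has \(w\) successful phases with distinct values of \(\rho\). By the Vandermonde determinant, the corresponding polynomials \(E(\rho t)\) span the space \(\Fp[t]_{<w}\) of polynomials of degree less than \(w\). Define the compact subspace
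\[V_{i}:=\overline{\mathrm{span}}\,\big\{A_{j}\Fp[t]_{<w}:j\geq i\text{ is full}\big\}\subset\Fp(\!(t)\!).\]

Let \(\cG\) be the \(\sigma\)-algebra that records which phases are successful, for all lamps, and all letters except the signs of the selected runs in these phases. Given \(\cG\), the corresponding variables \(\Xi\) are independent and uniform modulo \(p\). Let \(\cL\subset\cG\) record the sequence of letters with \(\mathsf{u}\) and \(\mathsf{u}^{-1}\) identified. From the construction we obtain:

\begin{fct}\label{fct:uniform}
The limit points of the earlier blocks are \(\cG\)-measurable. Given \(\cG\), and given the variables \(\Xi\) of the excursions with index less than \(i\), the coordinates \(y_{r}\) are independent, and the law of each is invariant under translations by the space \(V_{i}\) of its lamp.
\end{fct}

\begin{lem}\label{lem:full}
An excursion is full with probability at least \(c/N\).
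\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:full}]
By the gambler's ruin estimate, the lamp reaches the source with probability at least \(c/N\). Condition on this, wait until it reaches the rotation site, and follow the next \(n=\lfloor N^{0.85}\rfloor\) phases, disregarding the end of the excursion. These phases are i.i.d. A passage between the source and the rotation site meets the level site with probability \(O(d/N)\). So with probability \(1-o(1)\) as \(N\to\infty\), all \(n\) phases belong to the excursion.

With probability at least \(c\), a phase applies at least \(d\) letters \(\mathsf{c}^{\pm1}\) to the lamp. The exponent of \(2\) performs a simple random walk, and \(m=O(\log N)\). Hence in \(d\) moves it visits each of the \(m\) values following its initial value at least \(m^{2}\) times, with probability \(1-o(1)\). Given the letters other than \(\mathsf{u}^{\pm1}\), each of these visits is immediately followed by a run with probability at least \(c\), independently. Since also \(p/2^{m}>1/2\), a phase is successful with probability at least \(c\). So with probability \(1-o(1)\), at least \(cn\) of the phases are successful.

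The exponents of \(\mathsf{r}_{1},\mathsf{r}_{2},\mathsf{r}_{3}\) applied to the lamp form a simple random walk on \(\Z^{3}\). Between consecutive phases it makes an i.i.d.\ number of moves, which has mean \(O(d)\) and is positive with probability at least \(c\). Thus with probability \(1-o(1)\) the exponents stay below \(N^{2}/2\) in absolute value, and in this range distinct exponent vectors give distinct values of \(\rho\). The phases numbered \(i\neq j\) have the same exponent vector with probability at most \(C|i-j|^{-3/2}\). So with probability \(1-o(1)\) there are at most \(nN^{0.01}\) ordered pairs of phases with equal vectors. By the Cauchy--Schwarz inequality, the successful phases then have at least \(c^{2}nN^{-0.01}\geq w\) distinct values of \(\rho\).
\end{proof}

\begin{lem}\label{lem:basic}
The following hold for every \(i\geq1\).
\begin{enumerate}
\item Let \(n=\lfloor N^{1.1}\rfloor\). With probability at least \(1-e^{-N^{0.05}}\), there is a full index in \((i,i+n]\), and \(\deg(A_{j}/A_{j'})\leq w\) for all \(j,j'\in[i,i+n]\).
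\item Let \(\ell\geq p^{100}\). With probability at least \(1-e^{-\ell^{1/30}}\), the interval \((i,i+\ell^{1/10}]\) contains an \(\mathsf{f}\)-step at every \(\xi\in\Fp^{\times}\).
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For (1), the first assertion follows from Lemma~\ref{lem:full}. For the second, note that
\[\deg(A_{j}/A_{j'})\leq|S_{j}-S_{j'}|+\textstyle\sum_{\xi}|Z_{\xi}(j)-Z_{\xi}(j')|.\]
By Hoeffding's inequality, outside an event of probability \(N^{C}e^{-cN^{0.1}}\), both the level and the exponent sum of the \(\mathsf{f}\)-steps change by at most \(N^{0.6}\) over every subinterval. An excursion reaches the rotation site with probability \(O(1/N)\). So outside an event of probability \(e^{-N^{0.1}}\), the interval splits into at most \(N^{0.15}\) stretches of steps with constant \(\rho\). The degree is then at most \(2N^{0.75}\leq w\).

For (2), the factor by which an excursion multiplies \(\rho\) has a symmetric law on the cyclic group \(\Fp^{\times}\). It equals \(1\) with probability at least \(1/2\), and \(\zeta\) with probability at least \(c/N^{2}\). The spectral gap is therefore at least \(c/(N^{2}p^{2})\), and after \(p^{3}\) excursions \(\rho\) takes each value with probability at least \(1/(2p)\). So the interval misses an \(\mathsf{f}\)-step at some \(\xi\) with probability at most \(p\exp(-c\ell^{1/10}/p^{4})\).
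\end{proof}

\section{Absolute continuity}\label{sct:ac}

The main step is to show that the spaces \(V_{i}\) of a lamp are open, and that \(V_{1}\) reaches almost down to the lowest level.

\begin{prop}\label{prop:open}
For every lamp the following hold.
\begin{enumerate}
\item For every \(i\geq1\), one has \(\Pb(V_{i}\supseteq t^{R}\cO)\to1\) as \(R\to\infty\), uniformly in \(s\).
\item \(\Pb\big(J<0\text{ and }V_{1}\not\supseteq t^{J+MN^{2}}\cO\big)\leq N^{-2}\).
\end{enumerate}
\end{prop}

\subsection{Linked indices}

We pass to the annihilator of \(V_{i}\), which is described by the following objects.

\begin{defn}
A {\bf family} on an interval \(I\) of indices assigns an element \(\omega_{j}\in K\) to every full \(j\in I\), in such a way that for all full \(j,j'\in I\) and all places \(\fp\),
\begin{equation}\label{eq:family}
\ord_{\fp}(\omega_{j}-\omega_{j'})\geq-\max\{\ord_{\fp}A_{j},\ord_{\fp}A_{j'}\}+(w+1)\mathbf{1}_{\{\fp=\infty\}}.
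\end{equation}
Two full indices \(j,j'\) are {\bf linked} in \(I\) if \(\omega_{j}=\omega_{j'}\) for every family on \(I\).
\end{defn}

Linked indices remain linked in any larger interval. Summing \eqref{eq:family} over the places shows that full indices with \(\deg(A_{j}/A_{j'})\leq w\) are linked. At the place \(\xi\), the inequality reads
\begin{equation}\label{eq:lower}
\ord_{\xi}(\omega_{j}-\omega_{j'})\geq\min\{Z_{\xi}(j),Z_{\xi}(j')\}.
\end{equation}
For a finite interval \(Q\) of indices, with \(|Q|\) elements, put
\[U(Q):=\big\{f\in K:\ord_{\fp}f\geq-\max\nolimits_{j\in Q}\ord_{\fp}A_{j}\text{ for all }\fp\big\}.\]
This space contains \(\omega_{j}-\omega_{j'}\) for all full \(j,j'\in Q\). Each step multiplies \(A\) by a function of degree at most \(M\). Therefore \(\dim U(Q)\leq M|Q|\), and
\begin{equation}\label{eq:upper}
\ord_{\xi}f\leq Z_{\xi}(i)+M|Q|\quad\text{for }0\neq f\in U(Q)\text{ and }i\in Q.
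\end{equation}

\begin{lem}\label{lem:dual}
Almost surely, if \(j\) is linked in \([i,\infty)\) to infinitely many indices, then \(V_{i}\supseteq t^{S_{j}}\cO\).
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
The field \(\Fp(\!(t)\!)\) is self-dual under the pairing \(\mathrm{Res}(fg\,dt)\). Let \(g\) annihilate \(V_{i}\). For a full \(j'\geq i\), the coefficients of \(A_{j'}g\) at \(t^{-1},\dotsc,t^{-w}\) vanish. So the polar part \(h_{j'}\) of \(A_{j'}g\) lies in \(t^{-w-1}\Fp[t^{-1}]\). The functions \(\omega_{j'}=h_{j'}/A_{j'}\) form a family: at \(\fp\neq0\), the inequality \eqref{eq:family} follows from the orders of the two terms, and at \(\fp=0\) it follows from \(\ord(g-\omega_{j'})\geq-\ord A_{j'}\).

Since \(S_{j'}\to+\infty\), we have \(\omega_{j'}=0\) for all large \(j'\), and hence \(\omega_{j}=0\). Thus \(A_{j}g\in\cO\), which means that \(g\) annihilates \(t^{S_{j}}\cO\). The closed subspace \(V_{i}\) equals its double annihilator, and the lemma follows.
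\end{proof}

\subsection{Induction on scales}

An interval of \(\ell\) indices is {\bf good} if it contains a set of mutually linked indices, called {\bf witnesses}, that meets each of its subintervals of length \(\ell^{1/4}\). Changing the value of the lamp at the beginning of the interval only rotates the variable \(t\) and multiplies all the \(A_{j}\) by a common function. So goodness depends only on the steps and excursions inside the interval, and it is independent for disjoint intervals.

Put \(\ell_{0}=p^{100}\) and \(\ell_{n+1}=\ell_{n}^{100}\). Let \(\ell=\ell_{n}\), and let \(I\) be an interval of \(\ell^{100}\) indices, divided into {\bf cells} of \(\ell\) indices. We call \(I\) {\bf regular} if the following hold.
\begin{enumerate}
\item[(R1)] Let \(q\in\{\lfloor\ell/2\rfloor,\ell^{24}\}\) and \([i-q,i+q]\subseteq I\). For at least half of the \(\xi\in\Fp^{\times}\), the maxima of \(Z_{\xi}\) on \([i-q,i]\) and on \([i,i+q]\) both exceed \(Z_{\xi}(i)+q^{1/3}\).
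\item[(R2)] Let each of \(U,U'\) be a sum of at most \(200\) spaces \(U(Q)\), with \(Q\subseteq I\) and \(|Q|\leq201\ell\). Suppose the intervals of \(U'\) lie at least \(\ell^{7}\) to the right of those of \(U\). Then the sets \(\ord_{\xi}(U\setminus\{0\})\) and \(\ord_{\xi}(U'\setminus\{0\})\) are disjoint for all but \(10^{-6}p\) values of \(\xi\).
\end{enumerate}

\begin{lem}\label{lem:regular}
The interval \(I\) is regular with probability at least \(1-\ell^{-30000}\).
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
By Lemma~\ref{lem:basic}(2), outside an event of probability \(\ell^{100}e^{-\ell^{1/30}}\), every subinterval of length \(\ell^{1/10}\) contains an \(\mathsf{f}\)-step at every \(\xi\). Assume this, and condition on everything except the signs of the \(\mathsf{f}\)-steps. The \(Z_{\xi}\) are then independent simple random walks, moving at prescribed times.

In (R1), each \(Z_{\xi}\) makes at least \(q^{0.85}\) moves on either side of \(i\). So a given \(\xi\) fails with probability \(O(q^{1/3-0.425})\leq\ell^{-1/20}\), independently of the others.

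In (R2), fix the intervals, and condition also on the signs outside the gap that separates the two groups. The signs in the gap multiply all later \(A_{j}\) by a common function. Hence they translate the set \(\ord_{\xi}(U'\setminus\{0\})\) by the increment of \(Z_{\xi}\) across the gap, which consists of at least \(\ell^{6.8}\) moves. Both sets have at most \(C\ell\) elements. So they meet with probability at most \(C\ell^{2}\ell^{-3.4}\leq\ell^{-1/20}\), again independently over \(\xi\).

In either case, at least \(10^{-6}p\) values of \(\xi\) fail with probability at most \(2^{p}\ell^{-10^{-6}p/20}\). There are at most \(\ell^{10^{5}}\) choices of \(i,q\) and of the intervals. As \(p\) is large and \(\ell\geq p^{100}\), the union bound proves the lemma.
\end{proof}

\begin{lem}\label{lem:step}
Suppose \(I\) is regular.
\begin{enumerate}
\item The witnesses of two adjacent good cells are linked in \(I\).
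\item If all but at most \(200\) cells are good, then \(I\) is good.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Fix a family on \(I\). For (1), let \(i\) be the first index of the second cell, and let \(\delta\) be the difference of the values of the family on the two sets of witnesses. Then \(\delta\in U(Q)\) for an interval \(Q\ni i\) with \(|Q|\leq3\ell^{1/4}\). Take \(\xi\) as in (R1) for \(q=\lfloor\ell/2\rfloor\). As \(Z_{\xi}\) changes by at most \(1\) in a step, each cell has a witness at which \(Z_{\xi}\geq Z_{\xi}(i)+q^{1/3}-2\ell^{1/4}\). By \eqref{eq:lower}, \(\ord_{\xi}\delta\) is at least this large, so \(\delta=0\) by \eqref{eq:upper}.

For (2), the witnesses of the good cells meet every subinterval of \(I\) of length \(202\ell\). By (1), the family is constant on the witnesses within each stretch of consecutive good cells. Between consecutive stretches it jumps by elements \(\delta_{j}\in U(Q_{j})\), where there are at most \(200\) intervals \(Q_{j}\), and \(|Q_{j}|\leq201\ell\). Group the \(Q_{j}\) into clusters, putting consecutive intervals together when their distance is less than \(\ell^{7}\). The interval spanned by a cluster has at most \(201\ell^{7}\) indices.

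Consider a cluster whose span \(Q\) is at distance more than \(\ell^{24}\) from both ends of \(I\), and let \(\Delta\in U(Q)\) be the sum of its jumps. We claim that \(\Delta=0\). Fix \(i\in Q\). There are fewer than \(2\cdot10^{4}\) pairs of clusters. So we can choose \(\xi\) as in (R1) for \(q=\ell^{24}\), for which the disjointness in (R2) holds for every pair of clusters. There are witnesses \(j<i<j'\) at which \(Z_{\xi}\geq Z_{\xi}(i)+\ell^{8}/2\), and they necessarily lie outside \(Q\). Now \(\omega_{j'}-\omega_{j}\) is a sum over clusters, where each term is a partial sum of the jumps of one cluster, and one of the terms is \(\Delta\). By (R2), the nonzero terms have distinct orders at \(\xi\). If \(\Delta\neq0\), then \eqref{eq:upper} gives
\[\ord_{\xi}(\omega_{j'}-\omega_{j})\leq\ord_{\xi}\Delta\leq Z_{\xi}(i)+201M\ell^{7},\]
contradicting \eqref{eq:lower}. This proves the claim.

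Consequently, the witnesses outside the spans of the clusters and at distance at least \(2\ell^{24}\) from the ends of \(I\) are mutually linked. They meet every subinterval of length \(\ell^{25}=|I|^{1/4}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Let \(\mathcal{E}_{-1}(i)\) be the event that the full indices in \([i,i+\ell_{0})\) are mutually linked and meet every subinterval of length \(N^{2}\). Since \(\ell_{0}\) is polynomial in \(N\), Lemma~\ref{lem:basic}(1) shows that \(\mathcal{E}_{-1}(i)\) fails with probability at most \(\ell_{0}^{-200}\). This is the case \(n=0\) of the claim that an interval of \(\ell_{n}\) indices fails to be good with probability at most \(\ell_{n}^{-200}\). The claim follows by induction from Lemmas~\ref{lem:regular} and \ref{lem:step}(2), because
\[\big(\ell_{n}^{99}\cdot\ell_{n}^{-200}\big)^{201}+\ell_{n}^{-30000}\leq\ell_{n}^{-20000}=\ell_{n+1}^{-200}.\]

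For \(n\geq0\), let \(\mathcal{E}_{n}(i)\) be the event that \([i,i+\ell_{n+1})\) is regular and all its cells are good. It fails with probability at most \(2\ell_{n}^{-101}\). On this event, Lemma~\ref{lem:step}(1) shows that the witnesses of all the cells together form a set of witnesses for \([i,i+\ell_{n+1})\), which is the first cell at the next scale. So if \(\mathcal{E}_{n}(i)\) holds for all \(n\geq n_{0}\), then any set of witnesses for \([i,i+\ell_{n_{0}})\) is linked to infinitely many indices. By Lemma~\ref{lem:dual}, \(V_{i}\supseteq t^{M(i+\ell_{n_{0}})}\cO\). Letting \(n_{0}\to\infty\) proves (1).

For (2), suppose \(J<0\), and let \(\tau\) be the first index with \(S_{\tau}=J\). Given \(\tau\), the subsequent steps and excursions have their usual law conditioned on the level never going below its initial value. By the strong Markov property, \(\Pb(J=-j)\leq\Pb(J=0)\) for all \(j\), so \(\Pb(J\geq-M\ell)\leq(M\ell+1)\Pb(J=0)\). Therefore this conditioning multiplies the probability of an event that depends on \(\ell\) steps and excursions by at most \(M\ell+1\). It follows that some \(\mathcal{E}_{n}(\tau)\), \(n\geq-1\), fails with probability at most
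\[(M\ell_{0}+1)\ell_{0}^{-200}+\textstyle\sum_{n\geq0}2(M\ell_{n}^{100}+1)\ell_{n}^{-101}\leq N^{-2}.\]
If none fails, some index \(j\in[\tau,\tau+N^{2}]\) is linked to infinitely many indices. As \(S_{j}\leq J+MN^{2}\), Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\subsection{Several blocks}

Write \(Y_{k}=\mathbb{F}_{p_{k}}(\!(t)\!)^{\Z/N_{k}}\), let \(y^{(k)}\in Y_{k}\) be the limit point of the \(k^{\mathrm{th}}\) block, and let \(\nu_{\leq k}\) be the law of \((y^{(1)},\dotsc,y^{(k)})\).

\begin{lem}\label{lem:smooth}
Let \(\Sigma\) be a compact set of parameters \(s\) on which \(0<\bar{\chi}_{j}(s)\leq1/N_{j}\) for all \(j\leq k\), and let \(\eta>0\). There is a compact open subgroup \(W\) of \(Y_{1}\times\dotsb\times Y_{k}\) such that, for every \(s\in\Sigma\), adding an independent uniform element of \(W\) to \((y^{(1)},\dotsc,y^{(k)})\) changes its joint law with \(\cL\) by at most \(\eta\). In particular, \(\nu_{\leq k}\) is absolutely continuous with respect to the Haar measure.
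\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We take \(W=W_{1}\times\dotsb\times W_{k}\), and choose the factors and add their uniform elements in the order \(j=k,k-1,\dotsc,1\). Suppose this has been done for the indices above \(j\). The drifts are bounded below on \(\Sigma\). So there is \(n\) such that, with probability at least \(1-\eta/(3k)\), each \(y^{(j')}\) with \(j'>j\) agrees modulo \(W_{j'}\) with the translation part of its block after \(n\) letters. Replace these limit points by those translation parts.

Now condition on the \(\sigma\)-algebra \(\cG\) of the \(j^{\mathrm{th}}\) block, and on its variables \(\Xi\) in the excursions with index at most \(n\). This determines \(\cL\), the first \(n\) letters, and the limit points of the earlier blocks. By Fact~\ref{fct:uniform} and Proposition~\ref{prop:open}(1), there is an open subgroup \(W_{j}\) under which the conditional law of \(y^{(j)}\) is invariant, with probability at least \(1-\eta/(3k)\). So adding a uniform element of \(W_{j}\) changes the joint law by at most \(\eta/k\).

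For the last assertion, \(\nu_{\leq k}\) is a limit of absolutely continuous measures in total variation.
\end{proof}

\section{Blocks with small drift}\label{sct:small}

For a block \((\chi,N,p)\) and \(\gamma>0\), let \(\pi_{\gamma}\) be the probability measure on \(\Fp(\!(t)\!)^{\Z/N}\) whose density with respect to the Haar measure is proportional to
\begin{equation}\label{eq:pi}
(pe^{\gamma})^{\vartheta(y)},\quad\text{where}\quad\vartheta(y):=\textstyle\sum_{r}\min\{\ord y_{r},0\}.
\end{equation}
Under \(\pi_{\gamma}\) the coordinates are independent, each is uniformly distributed given its order, and \(\pi_{\gamma}(\ord y_{r}=-j)\) is proportional to \(e^{-\gamma j}\) for \(j\geq1\). Twice the mean of a step of the level, divided by its second moment, equals
\[\gamma(s):=\frac{\chi(\mathsf{a})+s\chi(\mathsf{b})}{\chi(\mathsf{a})^{2}+\chi(\mathsf{b})^{2}}.\]

\begin{prop}\label{prop:flat}
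Let the first \(k-1\) blocks be given, with \(0<\bar{\chi}_{j}(s_{*})<1/N_{j}\) for \(j<k\), and let \(\chi\) be a flux with \(\bar{\chi}(s_{*})=0\). Take \((\chi,N,p)\) as the \(k^{\mathrm{th}}\) block. Then, as \(s\to s_{*}\) through parameters with \(\bar{\chi}(s)>0\),
\[\limsup\big\Vert\nu_{\leq k}-\nu_{\leq k-1}\otimes\pi_{\gamma(s)}\big\Vert\leq C/N.\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
All limits below are taken as \(s\to s_{*}\), with \(N\) fixed. Write \(\gamma=\gamma(s)\), let \(y'\) be the limit point of the earlier blocks, and let \(y=(y_{r})_{r}\) be that of the new block. Different lamps use different letters as their steps, so their minimal levels \(J_{r}\) are independent, and each \(-\gamma J_{r}\) converges in law to a standard exponential variable.

Let \(y_{r}^{\mathsf{v}}\) be the sum of the contributions of the letters \(\mathsf{v}^{\pm1}\) to \(y_{r}\), and put
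\[o_{r}:=\min\{\ord y_{r}^{\mathsf{v}},J_{r}\}.\]
The vector \(o=(o_{r})_{r}\) is \(\cL\)-measurable, and \(J_{r}-N^{7}\leq o_{r}\leq J_{r}\). The contributions of \(\mathsf{u}^{\pm1}\) have order at least \(J_{r}\), so \(\ord y_{r}=o_{r}\) whenever \(o_{r}<J_{r}\). We treat in turn the late digits of \(y\), its leading digits, and its orders.

\smallskip
{\em Step 1: the late digits.} Let \(\mathcal{E}\in\cG\) be the event that every lamp satisfies \(o_{r}<J_{r}<0\) and \(V_{1}\supseteq t^{J_{r}+MN^{2}}\cO\). We claim that \(\limsup\Pb(\mathcal{E}^{c})\leq C/N\). In view of Proposition~\ref{prop:open}(2), it suffices to show that \(\Pb(o_{r}=J_{r}<0)\leq CN^{-2}\).

The excursions are independent of the levels, and each applies \(\mathsf{v}^{\pm1}\) to the lamp with probability at least \(c/N\). So, outside an event of probability \(N^{-2}\), at least \(N^{4}\) such letters are applied in the \(N^{6}\) excursions that follow the first minimum. Each of them contributes a term of order at most \(J_{r}+MN^{6}-N^{7}<J_{r}\). Condition on everything except their signs, and choose a linear functional on \(t^{J_{r}-N^{7}}\cO/t^{J_{r}}\cO\) that is nonzero on at least half of these terms. By Fourier inversion and H\"{o}lder's inequality, it vanishes on \(y_{r}^{\mathsf{v}}\) with probability at most
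\[\tfrac{1}{p}\textstyle\sum_{x\in\Fp}|\cos(2\pi x/p)|^{N^{4}/2}\leq CN^{-2}.\]
This proves the claim.

On \(\mathcal{E}\) we have \(\ord y_{r}=o_{r}\) and \(o_{r}+p-1\geq J_{r}+MN^{2}\). By Fact~\ref{fct:uniform}, the law of \(y\) given \(\cG\) is then invariant under \(\prod_{r}t^{o_{r}+p-1}\cO\), while \(y'\) is \(\cG\)-measurable. It therefore remains to find the joint law of \(y'\), the orders of the \(y_{r}\), and their {\bf leading units}
\[t^{-\ord y_{r}}y_{r}\bmod t^{p-1}\ \in\ \cU:=\big(\Fp[t]/t^{p-1}\big)^{\times}.\]

\smallskip
{\em Step 2: the leading units.} The linear parts of the elements of \(H\) act on the pairs in \(\Z\times\cU\) formed by an order and a leading unit. Let \(\Lambda\) be the group of maps of \(\Z\times\cU\) generated by the letters. It contains all rotations and multiplication by \(1-t\). Since \(\chi(\mathsf{a}),\chi(\mathsf{b})\) are coprime, it contains multiplication by \(t\). Its commutator subgroup thus contains multiplication by \(\zeta\) and by every \((1-\xi t)/(1-t)\). These elements generate \(\cU\). Indeed, the logarithm identifies the units with constant term \(1\) with \(\Fp^{p-2}\), and the vectors \((\xi^{j}-1)_{1\leq j\leq p-2}\) span this space by the Vandermonde determinant.

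Let \(\bar{\Gamma}\) be the image of \(\mathbf{F}\) in the product of the earlier wreath products with \(\Lambda\wr\Z/N\). The elements of \(\bar{\Gamma}\) that are trivial in the earlier blocks form a normal subgroup of \(\Lambda\wr\Z/N\). It contains \(\mathsf{m}^{N_{1}\dotsm N_{k-1}}\), which generates \(\Z/N\). Hence it contains \([\Lambda,\Lambda]^{N}\), and so \(\cU^{N}\) is a finite normal subgroup of \(\bar{\Gamma}\). Some convolution power of \(\mu_{s}\) dominates a positive multiple of the uniform measure on \(\cU^{N}\), uniformly in \(s\). By normality, for every \(\eta>0\) there is \(n\), independent of \(s\), such that the law of \(X_{n}\) in \(\bar{\Gamma}\) is within \(\eta\) of a left \(\cU^{N}\)-invariant law.

Now \((y',y)=X_{n}.(\tilde{y}',\tilde{y})\), where the tildes refer to the walk shifted by \(n\) letters, which is independent of \(X_{n}\). On the event \(\tilde{\mathcal{E}}\), the orders of the \(\tilde{y}_{r}\) tend to \(-\infty\) in probability. So the translation part of \(X_{n}\) affects the orders and leading units of \(y\) with probability at most \(C/N+o(1)\). Thus, up to an error \(C/N\), the leading units are uniform and independent of \(y'\) and of the orders.

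\smallskip
{\em Step 3: the law of the orders.} Let \(\lambda_{\gamma}\) be the law of \(N\) independent variables that take the value \(-j\) with probability proportional to \(e^{-\gamma j}\), \(j\geq1\). We claim that \(\Vert\mathrm{Law}(o)-\lambda_{\gamma}\Vert\to0\). Let \(T_{r}\) be the level of the lamp \(r\) after \(n\) letters, and let \(z\) be the exponent sum of \(\mathsf{m}\) at that time. If each \(J_{r}\) is lower by more than \(N^{7}\) than all the levels of its lamp up to that time, then
\begin{equation}\label{eq:shift}
o_{r}=T_{r}+\tilde{o}_{r-z}\quad\text{for all }r.
\end{equation}
Take \(n=\lfloor\kappa\gamma^{-2}\rfloor\). The levels up to time \(n\) are then of size \(O(\sqrt{\kappa}/\gamma)\) in probability. So the upper limit of the probability that \eqref{eq:shift} fails tends to \(0\) with \(\kappa\).

Condition on everything except the values of the steps among the first \(n\) letters. The \(T_{r}\) are then independent, and with probability \(1-o(1)\) each is a sum of at least \(cn/N\) i.i.d.\ steps. It follows that \(\mathrm{Law}(o)\) is asymptotically invariant under translations of size \(o(1/\gamma)\), and so is \(\lambda_{\gamma}\). After scaling by \(\gamma\), the two laws have the same weak limit. Hence their convolutions with the uniform measure on a cube of side \(\eta/\gamma\) are asymptotically equal in total variation, for every \(\eta>0\). Letting \(\eta\to0\) proves the claim.

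\smallskip
{\em Step 4: independence from the earlier blocks.} Fix \(\eta>0\), and apply Lemma~\ref{lem:smooth} to the earlier blocks, on a neighborhood of \(s_{*}\). Choose \(n\), independent of \(s\), such that with probability at least \(1-\eta\) the point \(y'\) agrees modulo \(W\) with the translation part after \(n\) letters. Up to an error \(2\eta\) in its joint law with \(\cL\), we may replace \(y'\) by this translation part plus an independent uniform element of \(W\). After the replacement, \((y',T,z)\) is independent of \(\tilde{o}\).

For this fixed \(n\), the identity \eqref{eq:shift} holds with probability tending to \(1\), and \(T\) is bounded. The law \(\lambda_{\gamma}\) is invariant under permutations of the coordinates and asymptotically invariant under bounded translations. By Step 3, and as \(\eta\) is arbitrary, the law of \((y',o)\) is asymptotic to \(\nu_{\leq k-1}\otimes\lambda_{\gamma}\).

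\smallskip
The law of the orders under \(\pi_{\gamma}\) is also asymptotic to \(\lambda_{\gamma}\). Steps 1, 2 and 4 together give the proposition.
\end{proof}

\section{The diagonal product}\label{sct:final}

\subsection{Choosing the blocks}

We identify a flux with the vector \((\chi(\mathsf{a}),\chi(\mathsf{b}))\in\Z^{2}\).

\begin{prop}\label{prop:choice}
There are \(0<s<1\), \(L>0\), blocks \((\chi_{k},N_{k},p_{k})\), and positive integers \(m_{k}\), such that the following hold with \(\gamma_{k}:=m_{k}L-\log p_{k}\) and \(\pi_{k}:=\pi_{\gamma_{k}}\).
\begin{enumerate}
\item \(0<\bar{\chi}_{k}(s)<1/N_{k}\), \(\ \gamma_{k}>0\), and \(\gamma_{k}\Vert\chi_{k}\Vert<2^{-k}\).
\item \(\Vert\nu_{\leq k}-\nu_{\leq k-1}\otimes\pi_{k}\Vert<2^{-k}\).
\item \(m_{k}\to0\) in \(\Z_{2}\), and \(\sum_{k}m_{k}\chi_{k}=0\) in \(\Z_{2}^{2}\).
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:choice}]
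We construct open rectangles \(\mathcal{R}_{k}\) of pairs \((s,L)\), with \(\mathcal{R}_{0}=(0,1)\times(1,2)\) and \(\overline{\mathcal{R}_{k}}\subset\mathcal{R}_{k-1}\), such that (1) and (2) hold for the index \(k\) throughout \(\mathcal{R}_{k}\).

Suppose the first \(k-1\) blocks have been chosen. If \(k>1\), the vector \(\sum_{j<k}m_{j}\chi_{j}\) has positive drift, so it is nonzero. Write it as \(2^{a}\psi\) with \(\psi\not\equiv0\pmod 2\). If \(k=1\), take \(a=0\) and \(\psi=(1,1)\). Reduced fractions whose numerator and denominator have a prescribed parity, not both even, are dense. So there is a flux \(\chi_{k}\equiv\psi\pmod 2\) whose drift vanishes at some \(s_{*}\) in the first side of \(\mathcal{R}_{k-1}\).

Choose a prime \(N_{k}\), and then \(p_{k}\) by Bertrand's postulate. Take \(N_{k}\) so large that the bound in Proposition~\ref{prop:flat} is less than \(2^{-k-1}\), and that \((\log p_{k})/m_{k}\) lies in the second side of \(\mathcal{R}_{k-1}\) for some odd multiple \(m_{k}\) of \(2^{a}\). On a small one-sided neighborhood of \(s_{*}\) we then have \(0<\bar{\chi}_{k}(s)<1/N_{k}\), \(\ \gamma(s)\Vert\chi_{k}\Vert<2^{-k}\), and
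\[\Vert\nu_{\leq k}-\nu_{\leq k-1}\otimes\pi_{\gamma(s)}\Vert<2^{-k-1}.\]
Take \(s_{1}\) in this neighborhood, and put \(L_{1}=(\log p_{k}+\gamma(s_{1}))/m_{k}\). If \(s_{1}\) is close enough to \(s_{*}\), then \((s_{1},L_{1})\in\mathcal{R}_{k-1}\). At this point \(\gamma_{k}=\gamma(s_{1})\), and \(\gamma\mapsto\pi_{\gamma}\) is continuous in total variation. So any sufficiently small rectangle around \((s_{1},L_{1})\) can serve as \(\mathcal{R}_{k}\).

Let \((s,L)\) be a point of \(\bigcap_{k}\mathcal{R}_{k}\). For \(k>1\), the vector \(\sum_{j\leq k}m_{j}\chi_{j}\) is divisible by \(2^{a+1}\). So the exponent \(a\) increases strictly from then on, and (3) follows.
\end{proof}

Fix these data. Let \(\Gamma\) be the image of \(\mathbf{F}\) in the product of all the wreath products, and let \(\mu\) be the image of \(\mu_{s}\). The wreath products have derived length at most \(4\), so \(\Gamma\) is a finitely generated solvable group. Each \(\chi_{k}\) is determined by the scaling of the Haar measure on \(Y_{k}\), so it is defined on \(\Gamma\). Let \(Y=\prod_{k}Y_{k}\), and let \(\nu\) be the law of \((y^{(k)})_{k}\). Then \((Y,\nu)\) is a boundary of \((\Gamma,\mu)\).

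\subsection{The Poisson boundary}

\begin{prop}\label{prop:poisson}
\((Y,\nu)\) is the Poisson boundary of \((\Gamma,\mu)\).
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
Put \(h_{k}=\bar{\chi}_{k}(s)\log p_{k}\). By Lemma~\ref{lem:smooth}, \(\nu_{\leq k}\) has a density with respect to the Haar measure. So its cocycle is \(\sum_{j\leq k}\chi_{j}\log p_{j}\) plus a coboundary. On the support of \(\mu\) the cocycle of a stationary measure is bounded, so this coboundary is bounded there, and by stationarity its mean is zero. Thus the Furstenberg entropy of \(\nu_{\leq k}\) is \(\sum_{j\leq k}h_{j}\), and that of \(\nu\) is at least \(\sum_{j}h_{j}\).

By Fact~\ref{fct:KV}, it remains to bound the asymptotic entropy of \((\Gamma,\mu)\) by \(\sum_{j}h_{j}\). As entropy is subadditive, it suffices to prove two statements: the \(k^{\mathrm{th}}\) block has asymptotic entropy at most \(h_{k}\), and the joint asymptotic entropy of the blocks after the \(k^{\mathrm{th}}\) tends to \(0\) as \(k\to\infty\).

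Consider one block after \(n\) letters. The position in \(\Z/N\), the linear parts of the lamps, and the maxima of the \(-\ord_{\fp}A\) up to time \(n\) have polynomially many possible values in \(n\). Given these, the translation part of a lamp lies in an \(\Fp\)-space whose dimension is at most a constant plus \(\sum_{\fp}\max(-\ord_{\fp}A)\). By the law of large numbers, the maximum is \(n\bar{\chi}(s)/N+o(n)\) at \(\fp=\infty\), and it is \(o(n)\) at the other places, almost surely and in mean. Summing over the \(N\) lamps gives the first statement.

For the second, fix \(n\), and take \(k\) so large that \(n<\lfloor N_{j}^{0.1}\rfloor\) for all \(j>k\). In these blocks, each lamp meets at most one of the three sites during the first \(n\) letters. The letters of the level site generate a quotient of \(\Z^{3}\), and so do those of the rotation site. The letters of the source generate a quotient of \(\Z[1/2]^{2}\rtimes_{2}\Z\). So all these blocks are determined at time \(n\) by the exponent sum of \(\mathsf{m}\) together with the following data: for each \(z\in\Z\), the product in
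\[\Z^{3}\times\Z^{3}\times\big(\Z[1/2]^{2}\rtimes_{2}\Z\big)\]
of the other letters that were read while this exponent sum was \(z\). Let \(n_{z}\) be the number of these letters. The expected number of visited \(z\) is \(O(\sqrt{n})\), so the numbers \(n_{z}\) have entropy \(O(\sqrt{n}\log n)\). Given them, the product at \(z\) has entropy \(O(\sqrt{n_{z}})\), because the exponent of \(\mathsf{c}\) performs a symmetric walk. By the Cauchy--Schwarz inequality, the total entropy is \(O(n^{3/4})\), with an absolute constant. Hence the asymptotic entropy of these blocks is \(O(n^{-1/4})\), and \(n\) was arbitrary.
\end{proof}

\subsection{Final proofs}

\begin{proof}[Proof of Theorem~\ref{mthm:discrete}]
By Proposition~\ref{prop:choice}(1), the series
\[\beta:=\textstyle\sum_{k}\gamma_{k}\chi_{k}\]
defines a homomorphism \(\Gamma\to\R\) with positive mean. By Proposition~\ref{prop:poisson}, it remains to compute the cocycle of \((Y,\nu)\).

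Let \(\pi=\bigotimes_{k}\pi_{k}\). Proposition~\ref{prop:choice}(2) gives
\[\big\Vert\nu-\nu_{\leq k}\otimes\textstyle\bigotimes_{j>k}\pi_{j}\big\Vert\leq2^{-k}.\]
Each \(\pi_{j}\) is equivalent to the Haar measure, so Lemma~\ref{lem:smooth} shows that \(\nu\ll\pi\). The density \(\Phi=d\nu/d\pi\) is \(\nu\)-a.e.\ positive, and it is the limit of the densities \(\Phi_{k}\) of \(\nu_{\leq k}\) with respect to \(\pi_{1}\otimes\dotsb\otimes\pi_{k}\). By \eqref{eq:pi}, the density of \(\pi_{j}\) is proportional to \(\exp(m_{j}L\vartheta_{j})\), where \(\vartheta_{j}\) is an integer-valued function of the \(j^{\mathrm{th}}\) coordinate. Therefore
\[\frac{dg^{-1}\nu_{\leq k}}{d\nu_{\leq k}}(y)=\frac{\Phi_{k}(g.y)}{\Phi_{k}(y)}\prod_{j\leq k}p_{j}^{-\chi_{j}(g)}\exp\big(m_{j}L(\vartheta_{j}(g.y)-\vartheta_{j}(y))\big).\]
As \(k\to\infty\), the left-hand side converges \(\nu\)-a.e.\ to \(dg^{-1}\nu/d\nu\), by the martingale convergence theorem.

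Let \(\alpha\) be the cocycle of the measure \(\Phi^{-1}\nu\), which is equivalent to \(\nu\). Since \(\log p_{j}+\gamma_{j}=m_{j}L\), we obtain
\[\tfrac{1}{L}\big(\alpha_{g}(y)+\beta(g)\big)=\lim_{k\to\infty}\sum_{j\leq k}m_{j}\big(\chi_{j}(g)+\vartheta_{j}(y)-\vartheta_{j}(g.y)\big)\quad\text{for }\nu\text{-a.e. }y.\]
The partial sums are integers and converge in \(\R\), so they are eventually constant. Their limit is thus an integer, and it coincides with their limit in \(\Z_{2}\). By Proposition~\ref{prop:choice}(3), the latter is \(\Theta(y)-\Theta(g.y)\), where \(\Theta:=\sum_{j}m_{j}\vartheta_{j}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:III0}]
Apply Lemma~\ref{lem:real} to \((\Gamma,\mu)\) and \(\beta\) from Theorem~\ref{mthm:discrete}. The measure \(\theta\) on \(G=\R\rtimes\Gamma\) has a continuous density with compact support, and its Poisson boundary is \(\R\times Y\). An element \((u,g)\) scales the Lebesgue measure by \(e^{-\beta(g)}\). So for the product of the Lebesgue measure with the measure of Theorem~\ref{mthm:discrete}, the cocycle of \((u,g)\) at \((x,y)\) is \(\alpha_{g}(y)+\beta(g)\). By Fact~\ref{fct:III0}, the boundary is of type \(\III_{0}\).
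\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For \(\lambda=0\) this is Theorem~\ref{mthm:III0}. For \(\lambda>0\), apply Lemma~\ref{lem:real} to a walk on \(\Z^{2}\) with nonzero mean, whose Poisson boundary is trivial. Choose \(\beta\) with positive mean, and with image \(\Z\log\lambda\) if \(\lambda<1\), or with dense image if \(\lambda=1\). The Poisson boundary is \(\R\), and the cocycle of the Lebesgue measure is \(\beta\). The invariant functions of the Maharam extension are the \(\beta(\Z^{2})\)-periodic functions of \(\tau\), so the type is \(\III_{\lambda}\).
\end{proof}

Our construction gives no control over the real vector \(\beta\), which is why the last factor is a real line. It also depends on a nonzero drift in the abelianization, which symmetric measures do not have. We therefore leave the following open.

\begin{prob}\label{prob:discrete}
Can a finitely supported random walk on a countable group have a Poisson boundary of type \(\III_{0}\)? Can a symmetric measure with a bounded compactly supported density have one?
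\end{prob}

\end{document}
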